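# The exact tail bound for weighted Rademacher sums at large thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the supremum of $\mathbb P(a_1\varepsilon_1+\dots+a_n\varepsilon_n\ge x)$ over all $n$ and all unit vectors $a$, for every sufficiently large $x$. It is attained by about $x^6/36$ equal weights. Thus Edelman's conjecture, known to fail at some small thresholds, holds beyond an absolute constant. We also solve the problem for fixed $n$ when $x_0\le x\le c_0\sqrt n$. There the maximum is attained by weights proportional to $0$, $1$ and $2$, and the weight $2$ is sometimes necessary.

## 1. Introduction

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent fair signs, let $S_N=\varepsilon_1+\dots+\varepsilon_N$, and let $\bar\Phi$ be the standard normal tail. With $|\cdot|$ the Euclidean norm, put
$$M_n(x)=\max_{a\in\mathbb R^n,\ |a|=1}\mathbb P(a\cdot\varepsilon\ge x),\qquad M_n^=(x)=\max_{N\le n}\mathbb P(S_N\ge x\sqrt N),$$
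and let $M=\sup_nM_n$ and $M^==\sup_nM_n^=$.

By Efron's conditioning argument [3], $M_n(x)$ is the largest possible value of $\mathbb P\big(\sum X_i/\sqrt{\sum X_i^2}\ge x\big)$ for $n$ independent symmetric variables. At $x=t\sqrt{n/(n-1+t^2)}$ it is therefore the worst-case size, under symmetry, of the one-sided Student test with critical value $t$.

### Previous results

Pinelis [8] proved that $M\le 4.47\,\bar\Phi$. Bentkus and Dzindzalieta [1] found the optimal constant $3.178\ldots$, attained at $x=\sqrt2$. For large $x$, the best bound we know is
$$M(x)\le(1+14.11/x)\,\bar\Phi(x),$$
due to Pinelis [9], which confirmed a conjecture of Efron.

Trivially $M=1/2$ on $(0,1]$. Keller and Klein's proof of Tomaszewski's conjecture [6] gives $M=1/4$ on $(1,\sqrt2]$. We know of no $x>\sqrt2$ at which $M(x)$ had been determined.

A longstanding conjecture attributed to Edelman (see [9, 10]) stated that $M=M^=$. Pinelis [10] disproved it at three thresholds, the largest being $\sqrt{37/5}$, and asked whether two distinct nonzero weights always suffice. Zhubr, as reported in [10], disproved $M_n=M_n^=$ at thresholds close to $\sqrt n$. A preprint of Edelman [2] announces an exact solution of a variant of the problem; we do not use it.

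### New results

**Theorem 1.** There is an absolute constant $x_0$ such that, for every $x\ge x_0$,
$$M(x)=\max_{N\ge1}\mathbb P(S_N\ge x\sqrt N).$$
As $x\to\infty$, every optimal $N$ is $(1+o(1))x^6/36$, and
$$M(x)=\Big(1+\frac{3+o(1)}{x^2}\Big)\bar\Phi(x).$$

For large $n$ and $1\le N\le2n$, define $w^{n,N}\in\{0,1,2\}^n$ as follows. If $N\le n$, it has $N$ ones and $n-N$ zeros. If $N>n$, it has $j=\lceil(N-n)/3\rceil$ twos, $3j-(N-n)$ zeros, and ones elsewhere. In both cases $|w^{n,N}|^2=N$.

**Theorem 2.** There are absolute constants $x_0,c_0>0$ such that, for $x_0\le x\le c_0\sqrt n$,
$$M_n(x)=\max_{1\le N\le2n}\mathbb P(w^{n,N}\cdot\varepsilon\ge x\sqrt N).$$
For every maximizer $a$, the subset $\{a\cdot\varepsilon\ge x\}$ of the cube equals one of the sets $\{w^{n,N}\cdot\varepsilon\ge x\sqrt N\}$, up to permutations and sign changes of coordinates. Here $N=(1+o(1))\min\{n,x^6/36\}$ as $x\to\infty$ and $x/\sqrt n\to0$.

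**Theorem 3.** For each $\eta\in(0,1)$ there are $x_\eta,c_\eta>0$ such that the following hold for $x_\eta\le x\le c_\eta\sqrt n$.

1. If $n\ge(1+\eta)x^6/36$, then $M_n(x)=M_n^=(x)=M(x)$.
2. If $n\le(1-\eta)x^6/36$ and $x\sqrt{n+3}$ is an integer with the parity of $n+3$, then $M_n(x)>M_n^=(x)$.

We have not computed the constants. Pinelis's examples show that Theorem 1 needs some lower bound on $x$.

### Method and conventions

With $N$ equal weights and $\lambda=x/\sqrt N$, the tail at an atom is about $(1+\lambda-x^2\lambda^2/12)\bar\Phi(x)$. The gain $\lambda$ is a lattice effect, and the loss comes from the fourth cumulant. The best choice is $\lambda=6/x^2$.

Sections 2 and 3 show that a maximizer must realize almost all of this gain, which forces it close to a multiple of an integer vector. Sections 4 and 5 show that rounding to that vector leaves the event unchanged. Section 6 identifies the integer vector.

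Exponential tilting was applied to this problem in [9]. Our bounds on characteristic functions are in the spirit of Halász [4]. He and Cheng [5] also pass from asymptotic structure to an exact local comparison, in their work on the Berry–Esseen constant.

To prove Theorem 2, it suffices to take any sequence of pairs $(n,x)$ with $x\to\infty$ and $x/\sqrt n\to0$, with any maximizers, and to prove the conclusions for all late terms. The symbols $o$, $O$ and $\sim$ refer to this sequence. Positive constants $c,C$ may change from line to line. They do not depend on the term of the sequence or on the exponent $p$ used below. We assume $a_i\ge0$.

## 2. Tilting and Fourier estimates

Put
$$u=\operatorname{artanh}\frac x{\sqrt n},\quad \theta=u\sqrt n,\quad \rho=\max\Big\{u,\frac6{\theta^2}\Big\},\quad \sigma=\frac\theta{\cosh u},\quad \gamma=\frac{1-\sigma^{-2}}{\sigma\sqrt{2\pi}}.$$
Then $\theta\sim\sigma\sim x$, $\rho\to0$, and $\theta^2/\rho^2\sim\min\{n,x^6/36\}$.

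For a unit vector $a$, let $u_i=\theta a_i$, so that $\sum u_i^2=\theta^2=nu^2$. Let $Q$ be the product measure on the cube with means $\tanh u_i$. Define
$$Y=\theta(a\cdot\varepsilon-x),\qquad f(y)=e^{-y}1_{y\ge0},$$
$$J=\gamma^{-1}\mathbb E_Qf(Y),\qquad D=n\log\cosh u-\sum\log\cosh u_i.$$
Changing measure gives
$$\mathbb P(a\cdot\varepsilon\ge x)=\gamma e^{-\theta x}(\cosh u)^n\cdot e^{-D}J.\tag{1}$$
So we must maximize $e^{-D}J$. Put
$$\Delta=\sum(u_i^2-u^2)^2,\qquad r^2=\theta^{-2}\sum u_i^4=u^2+\Delta/\theta^2.$$

The function $g(v)=\log\cosh\sqrt v$ is smooth on $[0,\infty)$, with $g'(0)=1/2$, $g''(0)=-1/6$ and $g''<0$. We have
$$D=\sum\big[g(u^2)+g'(u^2)(u_i^2-u^2)-g(u_i^2)\big].$$
Each term is nonnegative, and is at least $(g'(u^2)-g(1))u_i^2$ when $u_i>1$. Hence
$$D\ge c\sum_{u_i>1}u_i^2;\qquad D\ge c\Delta\ \text{ if }\max u_i=O(1);\qquad D=\big(\tfrac1{12}+o(1)\big)\Delta\ \text{ if }\Delta\to0.\tag{2}$$

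Finally, let
$$\psi(t)=\mathbb E_Qe^{itY},\quad q(t)=\sum\sin^2(tu_i),\quad L=\frac1{2r},\quad \omega=\frac\Delta\theta+r^2+\theta^{-4}.$$
The function $\sqrt q$ is even and subadditive, and $q(t)\le\theta^2t^2$. Since $|\psi(t)|^2=\prod\big(1-\sin^2(tu_i)/\cosh^2u_i\big)$,
$$|\psi(t)|\le\exp\Big(-\frac{q(t)}{2\cosh^2(\max u_i)}\Big).\tag{3}$$

**Lemma 4.** Suppose $\Delta=O(1)$, so that $\max u_i=O(1)$ and $r\to0$. Then $\mathbb E_QY=O(\Delta)$, and
$$q(t)\ge\theta^2t^2/2\quad\text{for }|t|\le L,\tag{4}$$
$$\int_s^{s+L}|\psi(t)|\,dt\le C/\theta\quad\text{for every }s,\tag{5}$$
$$\int_{-1}^1|\psi(t)-e^{-\sigma^2t^2/2}|\,dt\le C\omega/\theta.\tag{6}$$

*Proof.* The indices with $u_i>2r$ contribute at most $\theta^2/4$ to $\sum u_i^2$. For the others, $\sin^2(tu_i)\ge0.7\,t^2u_i^2$ when $|t|\le L$. This gives (4).

If $t_0$ minimizes $q$ on $[s,s+L]$, subadditivity gives $q(t)\ge q(t-t_0)/4$ on that interval. Now (3) and (4) give (5).

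Expand the smooth functions $\sqrt v\tanh\sqrt v$ and $v/\cosh^2\sqrt v$ at $u^2$, and sum over $v=u_i^2$. The linear terms cancel. Since $\theta x=nu\tanh u$, we get $\mathbb E_QY=O(\Delta)$ and $\operatorname{Var}_QY=\sigma^2+O(\Delta)$. Also $(\log\cosh)'''(z)=O(|z|)$ for $|\operatorname{Im}z|\le1$. So for $|t|\le c$,
$$\log\psi(t)=-\sigma^2t^2/2+O(\Delta|t|+r^2\theta^2|t|^3).$$
This range contributes $O((\Delta+r^2)/\theta^2)$ to (6). The rest contributes $O(e^{-c\theta^2})$, by (3) and (4). ∎

Since $\frac1{2\pi}\int_{-1}^1e^{-\sigma^2t^2/2}(1+it)^{-1}dt=\gamma(1+O(\theta^{-4}))$, estimate (6) gives, for $0<\lambda\to0$,
$$\frac1{2\pi\gamma}\int_{-1}^1\psi(t)\Big(\frac1{1+it}+\lambda+o(\lambda)\Big)dt=1+\lambda+o(\lambda)+O(\omega).\tag{7}$$

We use Beurling's function (see Vaaler [11]):
$$B(z)=\frac{\sin^2\pi z}{\pi^2}\Big(\sum_{j\ge0}\frac1{(z-j)^2}-\sum_{j\ge1}\frac1{(z+j)^2}+\frac2z\Big).$$
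It is entire of exponential type $2\pi$ and bounded on $\mathbb R$. It satisfies $B\ge\operatorname{sgn}$ and $\int(B-\operatorname{sgn})=1$.

Put $H=(B+1)/2-1_{[0,\infty)}$, so that $H\ge0$ and $\int H=1/2$. By the identity $\sum_{j\in\mathbb Z}(z-j)^{-2}=\pi^2/\sin^2\pi z$, the quantity $\pi^2H(z)/\sin^2\pi z$ equals $1/z-\sum_{j\ge1}(z+j)^{-2}$ for $z>0$, and $\sum_{j\ge0}(|z|+j)^{-2}-1/|z|$ for $z<0$. The midpoint and trapezoid inequalities for convex functions give
$$H(z)\ge\frac{\sin^2\pi z}{\pi^2z(2z+1)}\quad(z>0),\qquad H(z)\ge\frac{\sin^2\pi z}{2\pi^2z^2}\quad(z<0).\tag{8}$$

Write $\hat H(s)=\int H(z)e^{-isz}dz$ and $\Xi(s)=\hat H(s)+1/(is)$. The function $\Xi$ is continuous away from $0$. It vanishes for $|s|\ge2\pi$ by the Paley–Wiener theorem, so $|\Xi(s)|\le C/|s|$.

**Lemma 5.** If $\Delta=O(1)$ and $0<\lambda\to0$, then
$$J+\gamma^{-1}\mathbb E_QH\Big(\frac Y{2\lambda}\Big)=1+\lambda+o(\lambda)+O(\omega)+O\Big(\theta\lambda\int_1^{\pi/\lambda}|\Xi(2\lambda t)\psi(t)|\,dt\Big).$$

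*Proof.* The function $F(y)=f(y)+H(y/(2\lambda))$ is integrable. It is continuous because the two jumps cancel. Its transform is $\hat F(t)=(1+it)^{-1}+2\lambda\hat H(2\lambda t)$, which equals $O(t^{-2})+2\lambda\Xi(2\lambda t)$ for $|t|\ge1$. Hence $\mathbb E_QF(Y)=\frac1{2\pi}\int\hat F\psi$.

Apply (7) on $[-1,1]$. For the $O(t^{-2})$ term, (3)–(5) give
$$\int_{|t|\ge1}\frac{|\psi(t)|}{t^2}\,dt\le Ce^{-c\theta^2}+\frac C\theta\sum_{j\ge1}(jL)^{-2}=O(\omega/\theta).\qquad∎$$

**Lemma 6.** Let $\beta=\rho-\theta^2(\rho^2-u^2)/12$, so that $\rho/2\le\beta\le\rho$. Some unit vector in $\mathbb R^n$ has $e^{-D}J=1+\beta+o(\rho)$.

*Proof.* Let $m_*=\theta^2/\rho^2\le n$ and $k=\lfloor x\sqrt{m_*}\rfloor$. Let $m$ be the largest integer with $m\le k^2/x^2$ and $m\equiv k\pmod2$. Then
$$0\le m_*-m=O(1/\rho),\qquad0\le k-x\sqrt m=O(\rho).$$
Take $m$ equal weights. Then $r=\theta/\sqrt m\sim\rho$ and $\Delta=\theta^2(\rho^2-u^2)+O(\rho^3)=O(\rho)$. In particular $\omega=o(\rho)$.

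The variable $Y$ takes values in $y_0+2r\mathbb Z$, where $y_0=r(k-x\sqrt m)$ is nonnegative and $O(\rho^2)$. Lattice Fourier inversion and a geometric series give
$$\mathbb E_Qf(Y)=\frac1{2\pi}\int_{|t|\le\pi/(2r)}\psi(t)\,\frac{2re^{-(1+it)y_0}}{1-e^{-2r(1+it)}}\,dt.$$
The fraction is bounded, and equals $(1+it)^{-1}+r+O(\rho^2)$ on $[-1,1]$. On the whole range, $q(t)=m\sin^2(tr)\ge c\theta^2t^2$. So (3) and (7) give $J=1+\rho+o(\rho)$. By (2), $D=\rho-\beta+o(\rho)$. ∎

## 3. A maximizer is close to a lattice vector

From now on $a$ is a maximizer.

**Proposition 7.** We have $r\sim\rho$ and $\mathbb E_QY=O(\rho)$. We can write $\theta a=\lambda(w+d)$, where $w$ has nonnegative integer entries and, with $N=|w|^2$:

- (a) $\lambda\sim\rho$, $N\sim\theta^2/\rho^2$, and $|d|\to0$.
- (b) There is a set $I$ of even size $m\sim N$ such that $w_i=1$ on $I$ and $\sum_{i\in I}d_i=0$.
- (c) $\sum_{w_i\ge2}(\lambda w_i)^4\to0$.
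- (d) For each fixed $\eta\in(0,1)$, we have $Q\big(Y/\rho\in[-\frac32,0)\cup[\eta,\frac32]\big)=o(N^{-1/2})$.

*Proof.* By Lemma 6,
$$J\ge e^D(1+\beta-o(\rho))\ge e^D.\tag{9}$$

*Step 1: the weights are small.* Since $J\le1/\gamma$, we have $D=O(\log\theta)$. By (2), the indices with $u_i\le1$ carry at least half of $\sum u_i^2$. Their contribution to $Y$ has bounded independent summands and variance at least $c\theta^2$. The Berry–Esseen inequality gives $Q(j\le Y\le j+1)\le C/\theta$ for every $j$.

Hence $J=O(1)$ and $D=O(1)$. By (2), $\max u_i=O(1)$ and $\Delta=O(1)$.

Apply Lemma 5 with $\lambda=2\pi r$, so that $\pi/\lambda=L$. Its last error term is $O(e^{-c\theta^2})$ by (3) and (4). Thus
$$c\Delta\le D\le\log J\le C(r+\omega)\le C\big(u+\sqrt\Delta/\theta+\Delta/\theta+\theta^{-4}\big).$$
It follows that $\Delta=O(u+\theta^{-2})=O(\rho)$. Consequently $r=O(\rho)$, $\omega=o(\rho)$, $\max u_i\to0$ and $\mathbb E_QY=O(\rho)$.

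By (2), $\beta+D=\rho+\theta^2(r^2-\rho^2)/12+o(\rho)$. Either $\theta^2=6/\rho$, or else $\theta^2>6/\rho$ and $r\ge u=\rho$. In both cases (9) gives
$$J\ge1+\frac{r^2+\rho^2}{2\rho}-o(\rho)=1+r+\frac{(r-\rho)^2}{2\rho}-o(\rho).\tag{10}$$

*Step 2: an approximate period.* Suppose $q>\theta$ throughout $[1,4\pi/\rho]$. Then $|\psi|\le e^{-c\theta}$ there. Since $1/\rho\le\theta^2$, Lemma 5 with $\lambda=\rho/4$ gives $J\le1+\rho/4+o(\rho)$. This contradicts (10).

So there is a least $t_1\in[1,4\pi/\rho]$ with $q(t_1)\le\theta$. By (4), $t_1>L\ge c/\rho$. Let $T$ minimize $q$ on $[t_1-1,t_1+1]$. Subadditivity gives $\sqrt{q(t_1\pm1)}\ge\theta/\sqrt2-\sqrt\theta$, so $T$ is an interior point. Thus $q'(T)=0$ and $q(T)\le\theta$.

Set $\lambda=\pi/T$, which has order $\rho$, and apply Lemma 5. In its last error term, the range $t<t_1$ is negligible as before. If $t_1\le t\le T$, then $|2\lambda t-2\pi|\le2\lambda$, so $\Xi(2\lambda t)=o(1)$. By (5), this range contributes $o(\rho)$. Therefore
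$$J+\gamma^{-1}\mathbb E_QH\big(Y/(2\lambda)\big)=1+\lambda+o(\rho).\tag{11}$$

*Step 3: most of the variance comes from ones.* Put $b_i=u_i/\lambda$. Let $w_i$ be a nearest integer to $b_i$, and let $d=b-w$. Then $4|d|^2\le q(T)\le\theta$ and $|b|=\theta/\lambda$, so $|d|=o(|b|)$. We have
$$\sum b_i^2(b_i^2-1)=|b|^2\Big(\frac{r^2}{\lambda^2}-1\Big),\qquad\sum b_i^2(1-b_i^2)_+\le2\sum b_i|d_i|=o(|b|^2).\tag{12}$$
Hence $\lambda\le r+o(\rho)$. Comparing (10) with (11), and using $H\ge0$, we obtain
$$r\sim\lambda\sim\rho,\qquad\mathbb E_QH\big(Y/(2\lambda)\big)=o(\rho/\theta).\tag{13}$$
So $N\sim\theta^2/\rho^2$, and (d) follows from (8) and (13).

Now (12) gives $\sum b_i^2|b_i^2-1|=o(N)$, whence $\sum_{w_i\ge2}w_i^2=o(N)$. If $w_i\ge2$, then $u_i\ge1.5\lambda\ge1.4u$, so $(\lambda w_i)^4\le C(u_i^2-u^2)^2$. This proves (c).

*Step 4: $|d|\to0$.* Let
$$\kappa(y)=\Big(\frac{\sin(Ly/2)}{Ly/2}\Big)^2=\frac1L\int_{-L}^L\Big(1-\frac{|s|}L\Big)e^{isy}ds.$$
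Since $L\lambda\to1/2$, (8) gives $\kappa(y)(1-\cos Ty)\le CH(y/(2\lambda))$. Take expectations and use (13):
$$\int_{-L}^L\Big(1-\frac{|s|}L\Big)\psi(s)\,ds\le\int_{-L}^L|\psi(T+s)|\,ds+o(1/\theta).\tag{14}$$
By Lemma 4, the left side is $(\sqrt{2\pi}+o(1))/\theta$.

For $1\le|s|\le L$, subadditivity gives $q(T+s)\ge\theta^2s^2/4$, so this range is negligible on the right. For $|s|\le1$ we have $q(T+s)\le4\theta^2$, and hence
$$q''(T+s)=2\theta^2-4\sum u_i^2\sin^2((T+s)u_i)\ge(2-o(1))\theta^2.$$
Thus $q(T+s)\ge q(T)+(1-o(1))\theta^2s^2$ there. By (3), the right side of (14) is at most $(\sqrt{2\pi}\,e^{-q(T)/3}+o(1))/\theta$. So $q(T)\to0$, and $|d|\to0$.

*Step 5: normalization.* Let $I$ consist of the indices with $w_i=1$, omitting one if needed to make $m=|I|$ even. Then $m\sim N$. The mean $\bar d$ of $d$ on $I$ satisfies $|\bar d|\le|d|/\sqrt m$. Replace $\lambda$ by $\lambda(1+\bar d)$ and $d$ by $(d-\bar dw)/(1+\bar d)$. This gives (b) and preserves the other assertions. ∎

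## 4. Linear forms on slices of the cube

Rounding may both add and remove vertices, and either change may have extremely small probability. We compare the two changes through moments of all orders.

For $p\ge2$, let $K_p(d)=\|d\cdot\varepsilon\|_{L^p(\mathbb P)}$. This norm is invariant under permutations and sign changes, and is nondecreasing in each $|d_i|$. As $p$ increases, it moves continuously from $|d|$ towards $\sum|d_i|$. Hypercontractivity [7, Ch. 9–10] gives $K_{p'}\le\sqrt{(p'-1)/(p-1)}\,K_p$ for $p'\ge p$. In particular,
$$K_{jp}(d)\le\sqrt{2j}\,K_p(d)\qquad(j\ge1).\tag{15}$$

Let $U$ be a sum of $m$ independent signs with common mean $\tau\in[-\frac12,\frac12]$. By Stirling's formula, every atom of $U$ has mass at most $C/\sqrt m$, and
$$\Pr(U=\ell)\ge\frac c{\sqrt m}\,e^{-C(\ell-m\tau)^2/m}\qquad(|\ell|\le m/2,\ \ell\equiv m\bmod2).\tag{16}$$

**Lemma 8.** Let $\xi_i$ be independent signs and $X=\sum d_i(\xi_i-\mathbb E\xi_i)$. Then $\|X\|_p\le2K_p(d)$. Suppose also that $w_i=1$ for $m\ge2$ indices whose signs have a common mean in $[-\frac12,\frac12]$. Then for all $\ell$ and $p\ge2$,
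$$\mathbb E\big[|X|^p;\ w\cdot\xi=\ell\big]\le m^{-1/2}(CK_p(d))^p.$$

*Proof.* The first assertion follows by symmetrization. For the second, split the coordinates into two sets, each containing at least $\lfloor m/2\rfloor$ of the special indices. Write $X=X_1+X_2$ accordingly. Given the signs in either set, the event $w\cdot\xi=\ell$ has probability at most $C/\sqrt m$. Apply the first assertion to $X_1$ and $X_2$. ∎

**Lemma 9.** Let $X=\sum d_i(\xi_i-\mathbb E\xi_i)$, where either

- (i) the $\xi_i$ are independent signs with $|\mathbb E\xi_i|\le1/2$; or
- (ii) $\xi$ is uniform on $\{\xi\in\{\pm1\}^m:\sum\xi_i=\ell\}$, with $m,\ell$ even, $|\ell|\le m/2$, and $\sum d_i=0$.

Then $\Pr(X\le-cK_p(d))\ge C^{-p}$ for all $p\ge2$.

*Proof.* Assume $d\ne0$. In both cases $\|X\|_p\le CK_p(d)$ by Lemma 8. In case (ii), condition independent signs of mean $\ell/m$ on their sum and use (16).

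We next find a $\sigma$-field $\mathcal G$ and a vector $e$ with $K_p(e)\ge K_p(d)/2$ such that
$$X=X_0+X_1,\qquad X_0=\mathbb E[X\mid\mathcal G],\qquad X_1=\sum_{j\in Z}e_j\zeta_j.$$
Here the random set $Z$ is $\mathcal G$-measurable and contains each index with probability at least $3/8$. Given $\mathcal G$, the $\zeta_j$ are independent fair signs.

In case (i), realize $\xi_i$ as $\operatorname{sgn}\mathbb E\xi_i$ with probability $|\mathbb E\xi_i|$, and as a fair sign otherwise. Let $\mathcal G$ record which alternative occurs, and take $e=d$.

In case (ii), let $\pi$ be a uniformly random perfect matching of the coordinates. The vector $(d_i-d_{\pi(i)})_i$ has mean $\frac m{m-1}d$. By convexity, for some $\pi$ its $K_p$-norm is at least $K_p(d)$. Fix this matching and let $e$ list one difference for each pair, so that $K_p(e)\ge K_p(d)/2$. Let $\mathcal G$ record the sum of the signs in each pair, and let $Z$ be the set of pairs with sum zero. A given pair lies in $Z$ with probability $(m^2-\ell^2)/(2m(m-1))\ge3/8$.

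Now $(X_1)_-\le X_-+(X_0)_+$. Take conditional $L^p$-norms, using the conditional symmetry of $X_1$, and then take expectations:
$$2^{-1/p}\,\mathbb EK_p(e1_Z)\le\|X_-\|_p+\mathbb E(X_0)_+\le2\|X_-\|_p.$$
The last step uses $\mathbb E(X_0)_+=\mathbb E(X_0)_-\le\mathbb EX_-$. By convexity and monotonicity, $\mathbb EK_p(e1_Z)\ge\frac38K_p(e)$. Hence $\|X_-\|_p\ge cK_p(d)$.

The Paley–Zygmund inequality and (15) now give
$$\Pr\big(X_-^p\ge\tfrac12\mathbb EX_-^p\big)\ge\tfrac14\big(\|X_-\|_p/\|X\|_{2p}\big)^{2p}\ge C^{-p}.\qquad∎$$

## 5. Rounding leaves the event unchanged

Keep the notation of Proposition 7. Put $\mu_i=\tanh(\lambda w_i)$ and $\tau=\tanh\lambda$. By (a) and (c), $\max\mu_i\to0$.

**Proposition 10.** There is an integer $k\equiv N\pmod2$ such that $k=w\cdot\mu+o(\sqrt N)$, $k\ge x\sqrt N$, and
$$\{a\cdot\varepsilon\ge x\}=\{w\cdot\varepsilon\ge k\}.$$

*Proof.* Let $R$ be the product measure with means $\mu_i$. Put $W=w\cdot\varepsilon$ and $V=d\cdot(\varepsilon-\mu)$. Write
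$$\theta x/\lambda-d\cdot\mu=k+h,\qquad k\equiv N\pmod2,\quad|h|\le1.$$
Then $W\equiv k\pmod2$ and $Y/\lambda=W-k+V-h$.

*Step 1: centering.* We have $\mathbb E_QY/\lambda=O(1)$ and $|\mathbb E_RY-\mathbb E_QY|/\lambda\le\lambda|w+d|\,|d|$. So $k=w\cdot\mu+o(\sqrt N)$. By (c),
$$|\mu-\tau w|^2\le C\sum_{w_i\ge2}(\lambda w_i)^6\to0.$$
Therefore
$$k=\tau N+o(\sqrt N),\qquad|kw/N-\mu|\to0.\tag{17}$$
Since $\tau\sqrt N\sim\theta$, we have $0<k=o(N)$.

*Step 2: estimates on slices.* For all $p\ge2$ and all $\ell$, we claim that
$$\mathbb E_R\big[|V|^p;\ W=\ell\big]\le N^{-1/2}(CK_p(d))^p,\tag{18}$$
$$R\big(W=k,\ V\le-c_1K_p(d)\big)\ge N^{-1/2}C_1^{-p},\tag{19}$$
with fixed constants $c_1,C_1>0$. The first is Lemma 8.

For the second, let $W',V',d'$ be the parts of $W,V,d$ outside $I$. Hoeffding's inequality gives
$$R\big(|W'-\mathbb E_RW'|>\sqrt{pN}\big)\le2\exp\Big(-\frac{pN}{2(N-m)}\Big),$$
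where the right side is read as zero if $N=m$. Since $N-m=o(N)$, Lemma 9(i) shows that the event
$$V'\le-cK_p(d'),\qquad|W'-\mathbb E_RW'|\le\sqrt{pN}$$
has $R$-probability at least $C^{-p}$, uniformly in $p$.

Fix signs outside $I$ in this event, and put $\ell=k-W'$. Then $\ell$ is even, $|\ell|\le k+N-m\le m/2$, and $|\ell-m\tau|\le2\sqrt{pN}$. By (16), the signs in $I$ sum to $\ell$ with probability at least $N^{-1/2}C^{-p}$.

Given this sum, the signs in $I$ are uniform on a slice. By (b), $V-V'=\sum_Id_i\varepsilon_i$. Lemma 9(ii) gives $V-V'\le-cK_p(d1_I)$ with conditional probability at least $C^{-p}$. Multiplying the three probabilities and using the triangle inequality for $K_p$ proves (19).

*Step 3: $h\le-c_1|d|$ and $h\to0$.* By (18) and (19) with $p=2$, and Markov's inequality, the event
$$W=k,\qquad-C|d|\le V\le-c_1|d|$$
has $R$-probability at least $cN^{-1/2}$ for a suitable $C$. The same holds for $Q$, because $dQ/dR=e^{\lambda V}/\mathbb E_Re^{\lambda V}$ and $\mathbb E_Re^{\lambda V}\le e^{\lambda^2|d|^2/2}$.

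On this event $Y/\lambda=V-h$, so $|Y/\rho|\le3/2$. By (d), for each fixed $\eta$ the event eventually contains a point with $0\le Y/\rho<\eta$. At that point $0\le V-h\le2\eta$. Both claims follow.

*Step 4: $k\ge x\sqrt N$.* Put $z=kw/N$. By (17) and Step 3,
$$\frac\theta\lambda(a\cdot z-x)=d\cdot(z-\mu)-h\ge(c_1-o(1))|d|\ge0.$$
So $x\le a\cdot z\le|z|=k/\sqrt N$.

*Step 5: equality of the events.* Let
$$\mathcal A=\{a\cdot\varepsilon\ge x\}=\{W-k+V\ge h\},\qquad\mathcal B=\{W\ge k\}.$$
Step 4 and maximality give $\mathbb P(\mathcal B)\le\mathbb P(\mathcal A)$. So it suffices to show $\mathcal A\subseteq\mathcal B$.

Suppose not. At every point of $\mathcal A\setminus\mathcal B$ we have $W=k-2j$ and $V\ge2j+h\ge j$ for some $j\ge1$. In particular $\sum|d_i|\ge1/2$, so $d\ne0$ and $h<0$.

Put $\delta=2|h|/c_1$. Then $|d|\le\delta\to0$, so we can choose $p\ge2$ with $K_p(d)=\delta$. For this $p$, the event in (19) lies in $\mathcal B\setminus\mathcal A$, since on it $V\le2h<h$. Write $d\mathbb P/dR=\Gamma e^{-\lambda(W-k)}$, where $\Gamma$ is a normalizing factor. Then
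$$\mathbb P(\mathcal B\setminus\mathcal A)\ge\Gamma N^{-1/2}C_1^{-p}.$$

On the other hand, (18) with exponent $jp$, together with (15), gives
$$R(W=k-2j,\ V\ge j)\le N^{-1/2}(C\delta)^{jp}.$$
Since $\delta\to0$, we eventually have, whatever the value of $p\ge2$,
$$\mathbb P(\mathcal A\setminus\mathcal B)\le\Gamma N^{-1/2}\sum_{j\ge1}e^{2\lambda j}(C\delta)^{jp}<\Gamma N^{-1/2}C_1^{-p}.$$
This gives $\mathbb P(\mathcal A)<\mathbb P(\mathcal B)$, a contradiction. ∎

## 6. Identifying the integer vector

For an integer vector $w$, an integer $k\equiv|w|^2\pmod2$ and $\lambda>0$, Fourier inversion gives
$$\mathbb P(w\cdot\varepsilon\ge k)=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{e^{-kz}\prod\cosh(w_iz)}{1-e^{-2z}}\,dt,\qquad z=\lambda+it.\tag{20}$$

**Lemma 11.** Let $w$ be a nonnegative integer vector with $|w|^2=N$ and with $(1-o(1))N$ entries equal to one. Suppose that $\lambda\max w_i\to0$, $\lambda\sqrt N\to\infty$, $k\equiv N\pmod2$, and $k=\sum w_i\tanh(\lambda w_i)+o(\sqrt N)$.

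Replace a block $v$ of entries of $w$ by an integer block $v'$, where $|v|^2=|v'|^2=s$ and $\lambda^2s\to0$. Then $\mathbb P(w\cdot\varepsilon\ge k)$ is multiplied by
$$1+\frac{\lambda^4}{12}\Big(\sum v_i^4-\sum v_i'^4\Big)+o(\lambda^4s^2).$$

*Proof.* Let $\Psi(z)$ be the integrand of (20) with the factors of the block omitted, and write $z=\lambda+iy/\sqrt N$. Note that $s=o(N)$. On the range of integration,
$$|\Psi(z)/\Psi(\lambda)|\le e^{-cy^2},\qquad\Psi(z)/\Psi(\lambda)\to e^{-y^2/2}\ \text{ for fixed }y.\tag{21}$$
Indeed, the factor $(1-e^{-2\lambda})/(1-e^{-2z})$ has modulus at most one and tends to one. The rest of the ratio is the characteristic function of $(\sum_{i\notin\text{block}}w_i\varepsilon_i-k)/\sqrt N$, for independent signs with means $\tanh(\lambda w_i)$. This variable has mean $o(1)$, variance $1+o(1)$ and uniformly small summands, so the central limit theorem gives the limit. The entries equal to one give the bound, as in (3).

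The products $\prod\cosh(v_iz)$ and $\prod\cosh(v_i'z)$ are bounded in modulus by $e^{\lambda^2s/2}$, and tend to one for fixed $y$. When $|z|^2s\le1$, Taylor expansion gives
$$\prod\cosh(v_i'z)-\prod\cosh(v_iz)=\frac{z^4}{12}\Big(\sum v_i^4-\sum v_i'^4\Big)+O(|z|^6s^3).$$
So on the whole range this difference has modulus at most $C|z|^4s^2\le C\lambda^4s^2(1+|y|)^4$. Also $z/\lambda\to1$ for fixed $y$. Dominated convergence finishes the proof. ∎

**Proof of Theorem 2.** Take $w,N,k,\lambda$ from Propositions 7 and 10. They satisfy the hypotheses of Lemma 11. Since $k\ge x\sqrt N$, no replacement that preserves $N$ and the number of coordinates can increase $\mathbb P(w\cdot\varepsilon\ge k)=M_n(x)$.

Suppose $w$ has an entry $b\ge3$. Let $j=\lfloor b^2/3\rfloor$ and $e=3j+1-b^2\in\{0,1\}$. Replace this entry and $j+e-1$ ones by $j$ twos and $e$ zeros. Both blocks have length $j+e$ and sum of squares $s=4j$. We have $\lambda^2s\to0$ by (c), and there are enough ones because $s=o(N)$. The sum of fourth powers drops by at least
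$$b^4-16j\ge\tfrac{11}{27}b^4\ge cs^2.$$
By Lemma 11 the probability strictly increases, a contradiction.

If $w$ has a two and at least three zeros, the replacement $(2,0,0,0)\to(1,1,1,1)$ gives a contradiction in the same way.

Hence $w\in\{0,1,2\}^n$, and $w$ has either no twos or at most two zeros. Also $N\sim\min\{n,x^6/36\}$, so $N\le2n$. Thus $w$ is a permutation of $w^{n,N}$. Finally, $\{w\cdot\varepsilon\ge k\}\subseteq\{w\cdot\varepsilon\ge x\sqrt N\}$, and maximality forces equality. ∎

## 7. Proofs of Theorems 1 and 3

If $N$ equal weights form a maximizer for $M_n(x)$, then $r=\theta/\sqrt N$. So Proposition 7 gives
$$N\sim\min\{n,x^6/36\}.\tag{22}$$

**Proof of Theorem 1 and Theorem 3(1).** For large $x$ and every $n\ge x^{10}$, Theorem 2 gives $M_n(x)=\max_{N\le x^6}\mathbb P(S_N\ge x\sqrt N)$. This does not depend on $n$, so it equals $M(x)$. By (22), every optimal $N$ is asymptotic to $x^6/36$. This also proves Theorem 3(1).

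For $n\ge x^{10}$ we have $\rho\sim6/x^2$ and
$$\gamma e^{-\theta x}(\cosh u)^n=\frac{e^{-x^2/2}}{x\sqrt{2\pi}}\big(1-x^{-2}+O(x^{-4})\big)=\bar\Phi(x)\big(1+O(x^{-4})\big).$$
For a maximizer, (11) and (13) give $J=1+(6+o(1))/x^2$, while (2) and (13) give $D=(3+o(1))/x^2$. Substituting in (1) completes the proof. ∎

**Proof of Theorem 3(2).** We again argue along a sequence with $x\to\infty$ and $x/\sqrt n\to0$. Constants may now depend on $\eta$.

For real $N>1$ and $k>0$, put
$$G(N,k)=\frac1{\pi i}\int_\Lambda\frac{(\cosh z)^Ne^{-kz}}{1-e^{-2z}}\,dz.$$
Here we use the principal power, and $\Lambda$ is the polygonal path through $-i\pi/2$, $\lambda-i\pi/2$, $\lambda+i\pi/2$, $i\pi/2$. The value is real and does not depend on $\lambda>0$. For integers $N\equiv k\pmod2$, the horizontal parts cancel, so $G(N,k)=\mathbb P(S_N\ge k)$ by (20).

Suppose $N\sim n$ and $k\sim x\sqrt n$. Choose $\tanh\lambda=k/N$, so that $\lambda\sim u$. Write $\langle F\rangle$ for the same integral with the extra factor $F(z)$, divided by $G$.

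On the vertical part of $\Lambda$ the integrand satisfies (21). Where $|\operatorname{Im}z|>1$ we have $|\cosh z|\le3/4$ and $|e^{-kz}|\le1$, whereas $(\cosh\lambda)^Ne^{-k\lambda}\ge e^{-o(N)}$. So that portion of $\Lambda$ contributes only $O(e^{-cN})$ to each average below. Dominated convergence gives $G>0$ and
$$\partial_k\log G=-\langle z\rangle\sim-u.\tag{23}$$

Along the curve $k=x\sqrt N$,
$$\frac d{dN}\log G=\Big\langle\log\cosh z-\frac z2\tanh z\Big\rangle+\Big\langle\frac z2\Big(\tanh z-\frac kN\Big)\Big\rangle.$$
The first function averaged is $z^4/12+O(|z|^6)$ on the portion $|\operatorname{Im}z|\le1$. In the second average we integrate by parts, using that $\cosh z$ vanishes at the ends of $\Lambda$. It equals
$$-\frac1{2N}\Big\langle1-\frac{2z}{e^{2z}-1}\Big\rangle\sim-\frac u{2n}.$$
Since $nu^3\ge x^3/\sqrt n\ge6/\sqrt{1-\eta}$, we obtain
$$\frac d{dN}\log G(N,x\sqrt N)=\frac{u^4}{12}\Big(1-\frac6{nu^3}+o(1)\Big)\ge cu^4.\tag{24}$$

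Put $N_0=n+3$, $k_0=x\sqrt{N_0}$ and $G_0=G(N_0,k_0)$. Apply Lemma 11 to $N_0$ ones, with $\tanh\lambda=k_0/N_0$ and the replacement $(1,1,1,1)\to(2,0,0,0)$. The resulting vector has $n$ nonzero entries, so
$$M_n(x)\ge G_0(1-O(u^4)).\tag{25}$$

Suppose that $N\le n$ equal weights attain $M_n(x)$. By (22), $N\sim n$. Let $k$ be the least integer with $k\ge x\sqrt N$ and $k\equiv N\pmod2$, so that $M_n(x)=G(N,k)$.

If $k\le k_0-1$, then $N_0-N\ge N_0/k_0\ge1/(2u)$. By (23) and (24), $G(N,k)\le G_0e^{-cu^3}$.

If $k\ge k_0$, then $k-x\sqrt N\ge x(\sqrt{n+3}-\sqrt n)\ge u$. By (23) and (24), $G(N,k)\le G_0e^{-cu^2}$.

Both bounds contradict (25). ∎
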